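\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\e}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}

\title{\bf The blow-up rate for scale invariant semilinear wave systems:
a single speed and the conformal bound are both necessary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the ODE blow-up rate holds at non-characteristic points throughout the class of focusing Hamiltonian wave systems with a homogeneous potential. It does if and only if all components have the same speed and the power is at most conformal. For any two distinct speeds, any power and any dimension, we construct a system with a smooth solution that blows up on a spacelike hyperplane, at an arbitrarily large power rate, at every point of that hyperplane. For one speed and any superconformal, Sobolev subcritical power, we obtain every power rate strictly between the ODE rate and the Killip--Stovall--Vi\c san bound. The systems are exactly scale invariant. Both results follow from a construction that turns solutions of the averaged conservation laws into exact, rapidly oscillating solutions.
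\end{abstract}

\section{Introduction}

We study blow-up for the system
\begin{equation}\label{gen}
\partial_t^2u^j=c_j^2\Delta u^j+\nabla_{u^j}F(u),\qquad j=1,\dots,L,\qquad x\in\R^N,
\end{equation}
where $u^j(x,t)\in\R^{m_j}$, $u=(u^1,\dots,u^L)\in\R^m$, and the speeds satisfy $1=c_1>\dots>c_L>0$. The potential is focusing and homogeneous: for some $p>1$,
\[
(H_F)\qquad F\in C^\infty(\R^m\setminus\{0\}),\quad F(v)>0,\quad F(rv)=r^{p+1}F(v)\quad (v\ne0,\ r>0).
\]
We set $F(0)=0$, so that $F\in C^2(\R^m)$. The model case is
\begin{equation}\label{model}
\partial_t^2u=\Delta u+|u|^{p-1}u.
\end{equation}
The ODE exponent, the conformal power and the Sobolev power are
\[
\beta=\frac2{p-1},\qquad p_c=1+\frac4{N-1},\qquad p_S=1+\frac4{N-2},
\]
with $p_c=\infty$ if $N=1$ and $p_S=\infty$ if $N\le2$.

We call $(x_0,T)$ a \emph{non-characteristic point} of $u$ if, for some $\delta\in(0,1)$ and $t_0<T$, $u$ is a $C^2$ solution in
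\begin{equation}\label{cone}
\{(x,t):\ t_0\le t<T-\delta|x-x_0|\}.
\end{equation}
This cone is strictly wider than the backward light cone of the fastest speed. In the similarity variables
\[
y=\frac{x-x_0}{T-t},\qquad s=-\log(T-t),\qquad w(y,s)=(T-t)^\beta u(x,t),
\]
we say that $u$ obeys the \emph{ODE bound} at $(x_0,T)$ if
\begin{equation}\label{ode}
\limsup_{s\to\infty}\int_s^{s+1}\!\!\int_B\big(|\partial_sw|^2+|\nabla w|^2+|w|^{p+1}\big)\,dy\,ds'<\infty,
\end{equation}
where $B$ is the unit ball of $\R^N$.

For equation \eqref{model} with $p\le p_c$, Merle and Zaag \cite{MZ1,MZ2,MZ3} proved this bound, and its fixed-time version, at every non-characteristic point. They used the Lyapunov functional of Antonini and Merle \cite{AM}. Their proof also covers vector-valued solutions (see \cite{AZ}). Much later work asks how robust this result is. It survives lower-order perturbations (Hamza and Zaag \cite{HZ1}) and logarithmically small ones (Hamza and Saidi \cite{HS}), including in the non-radial conformal case (Hamza \cite{H}). The solutions built on prescribed spacelike surfaces by Kichenassamy and Littman \cite{KL} and by Cazenave, Martel and Zhao \cite{CMZ} also blow up at the ODE rate.

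For $p_c<p<p_S$, the Antonini--Merle functional is no longer available. Killip, Stovall and Vi\c san \cite{KSV} proved an upper bound that exceeds the ODE rate by a power of $T-t$. Hamza and Zaag \cite{HZ2,HZ3} improved it, most recently by arbitrary powers of $|\log(T-t)|$. Kaabi \cite{K} obtained the ODE rate for solutions that stay close to explicit profiles, and records the general question as open; see also \cite{Z}.

The monotonicity formula behind \eqref{ode} requires two things: a single light cone, and $p\le p_c$. We show that the bound itself requires both. We begin with the speeds.

\begin{thm}[Fast blow-up on a whole spacelike hyperplane]\label{t1}
Let $N\ge1$, $p>1$ and $L\ge2$. There is $\delta=\delta(p,c_2)\in(0,1)$ with the following property. For every $\gamma>\beta$ there are dimensions $m_j$, a potential $F$ satisfying $(H_F)$, a number $\tau_0>0$ and a $C^\infty$ solution of \eqref{gen} in the strip $\{0<\delta x_1-t\le\tau_0\}$ such that
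\[
|u(x,t)|=(\delta x_1-t)^{-\gamma}.
\]
Every point of the hyperplane $\{t=\delta x_1\}$ is non-characteristic, and \eqref{ode} fails at each of them.
\end{thm}

The two speeds may be arbitrarily close, and the theorem includes the cubic case in one space dimension. Hence an arbitrarily small mismatch of speeds leaves no power bound that is valid for the whole class, even on a flat blow-up surface. Our second result concerns a single speed.

\begin{thm}[Fast blow-up above the conformal power]\label{t2}
Let $N\ge2$, $L=1$, $p>p_c$ and
\begin{equation}\label{range}
\max\Big(\frac2{p-1},\frac N{p+1}\Big)<\gamma<\frac{N+1}{p+1}.
\end{equation}
There are $m=m(N)$, a potential $F$ satisfying $(H_F)$, numbers $\delta\in(0,1)$ and $t_0<0$, and a $C^\infty$ solution of \eqref{gen} in $\{t_0\le t<-\delta|x|\}$ such that
\[
|u(x,t)|=|t|^{-\gamma}.
\]
In particular, \eqref{ode} fails at the non-characteristic point $(0,0)$.
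\end{thm}

The interval \eqref{range} is non-empty precisely when $p>p_c$. For $p<p_S$ its left endpoint is $\beta$. Its right endpoint corresponds to the bound of \cite{KSV}, and cannot be attained (Proposition \ref{pos}). So, in the subcritical range, Theorem \ref{t2} gives all possible power rates above the ODE rate.

Combining these theorems with a positive result, we obtain the following classification.

\begin{thm}[Range of validity of the ODE bound]\label{t3}
Fix $N\ge1$, $p>1$ and speeds $1=c_1>\dots>c_L>0$. The following are equivalent.

i) For all dimensions $m_j$ and all $F$ satisfying $(H_F)$, every solution of \eqref{gen} obeys \eqref{ode} at each of its non-characteristic points.

ii) $L=1$ and $p\le p_c$.
\end{thm}

\noindent{\bf Remark 1.1.} The singularities above arise from smooth, compactly supported data. Choose a truncated cone \eqref{cone} with vertex at a singular point, whose closure minus the vertex lies in the domain of $u$. Extend $(u,\partial_tu)$ from its base to functions in $C_c^\infty(\R^N)$. By finite speed of propagation, the solution with these data coincides with $u$ in the cone. In Theorem \ref{t1}, the same data produce an open piece of the singular hyperplane.

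\medskip
\noindent{\bf Remark 1.2.} The potentials are constructed together with the solutions, and $m$ is large. We do \emph{not} settle the superconformal problem for the particular equation \eqref{model}. Theorem \ref{t2} shows that a proof of \eqref{ode} for that equation must use more than its Hamiltonian structure, its Lorentz and scaling symmetries, and the positivity of its potential.

\medskip
We follow Tao's strategy for defocusing, energy supercritical systems \cite{T}: prescribe the quadratic quantities of the solution, realize them by Nash's embedding theorem, and choose the potential last. The extension argument of Section 2.3 is also his, as is the idea of radial densities concentrated near the light cone. Tao's solutions are discretely self-similar, so they have the ODE scaling and descend to a compact quotient. Ours cannot. They oscillate on the scale $\tau^{\gamma/\beta}$, which is much shorter than the distance $\tau$ to the singularity.

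We recover compactness by adding phase variables, as in Whitham's modulation theory \cite{W}, and treating the ratio of the two scales as a coordinate. Each phase then imposes a new conservation law. We satisfy these laws through a representation of Clebsch type. For Theorem \ref{t1}, the phases are functions on the mapping torus of a hyperbolic toral automorphism. This lets the frequency diverge uniformly along the hyperplane.

Section 2 contains the general construction. Sections 3, 4 and 5 prove Theorems \ref{t1}, \ref{t2} and \ref{t3}. An explicit computation needed in Section 4 is given in the appendix.

We write $z=(z^0,\dots,z^N)=(-t,x)$ and sum over repeated Greek indices. With $g_j=(g_j^{\mu\nu})=\operatorname{diag}(-1,c_j^2,\dots,c_j^2)$, the system reads $-g_j^{\mu\nu}\partial_\mu\partial_\nu u^j=\nabla_{u^j}F(u)$. Given $\gamma>\beta$, we set
\begin{equation}\label{exp}
q=\frac{2(p+1)}{p-1},\qquad \lambda=\frac\gamma\beta-1>0,\qquad \lambda'=2\gamma+\lambda .
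\end{equation}
Then
\begin{equation}\label{rel}
(p+1)\gamma=2\gamma+2+2\lambda=q(1+\lambda),\qquad \frac12-\frac1q=\frac1{p+1}.
\end{equation}
For symmetric matrices $M^j=(M^j_{\mu\nu})$ we write
\[
M^\mu_\nu=\sum_jg_j^{\mu\kappa}M^j_{\kappa\nu},\qquad \tr M=M^\mu_\mu .
\]

\section{From averaged conservation laws to exact solutions}

Think of $M^j_{\mu\nu}$ as the local average of $\partial_\mu u^j\cdot\partial_\nu u^j$ for a rapidly oscillating solution. The virial identity then says that $\tr M/(p+1)$ is the average of $F(u)$, and conservation of energy and momentum becomes
\begin{equation}\label{stress}
\partial_\mu M^\mu_\nu=\frac1q\,\partial_\nu\tr M .
\end{equation}
This section goes in the opposite direction, from averaged quantities to a solution.

Let $\Sigma$ be a closed manifold or a closed Euclidean ball, and let $\widehat\Sigma=(0,\infty)\times\Sigma$, with points $(\tau,\sigma)$. A function on $\widehat\Sigma$ has \emph{degree} $d$ if it is $\tau^d$ times a smooth function on $\Sigma$. We assume that the following objects are given.
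\begin{itemize}
\item Pointwise independent vector fields $D_\mu=\ell_\mu\partial_\tau+\tau^{-1}Y_\mu$, $0\le\mu\le N$. The $Y_\mu$ are smooth vector fields on $\Sigma$, and $\ell$ is a constant covector with $g_j^{\mu\nu}\ell_\mu\ell_\nu<0$ for all $j$.
\item Phases $\phi^a=\tau^{-\lambda}\Phi^a(\sigma)$, $0\le a\le n$, where $\Phi^0=1$ and $(\Phi^1,\dots,\Phi^n)$ is a smooth immersion of $\Sigma$.
\item Positive definite symmetric matrices $M^j$ of degree $-(p+1)\gamma$, with $\tr M>0$.
\item Currents $J_a^\mu$ of degree $-\lambda'-1$.
\end{itemize}

\begin{pro}\label{real}
Assume that on $\widehat\Sigma$
\begin{align}
\sum_aJ_a^\mu D_\nu\phi^a&=M^\mu_\nu,\label{A1}\\
D_\mu J_a^\mu&=0\qquad(0\le a\le n),\label{A2}\\
\sum_aJ_a^\mu\,d(D_\mu\phi^a)&=\frac1q\,d\tr M .\label{A3}
\end{align}
Then there are dimensions $m_j$, depending only on $\dim\Sigma+n$, a potential $F$ satisfying $(H_F)$, a number $\tau_0>0$ and a smooth map $U:(0,\tau_0]\times\Sigma\to\R^m$ such that
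\[
|U|=\tau^{-\gamma},\qquad -g_j^{\mu\nu}D_\mu D_\nu U^j=\nabla_{u^j}F(U)\quad(1\le j\le L).
\]
One may also append further blocks, with arbitrary speeds, in which $U$ vanishes.
\end{pro}

The proof has three parts.
\begin{itemize}
\item We build $L$ metrics on a compact manifold and embed it in a product of spheres.
\item We verify two exact identities for the resulting map.
\item We deduce from them the existence of $F$.
\end{itemize}

\subsection{The metrics and the embedding}

\begin{lem}\label{alg}
There are positive definite symmetric matrices $H^j=(H^j_{ab})$ of degree $-2\gamma$ such that $K^j_{a\nu}:=\sum_bH^j_{ab}D_\nu\phi^b$ satisfies
\begin{equation}\label{KJ}
\sum_aK^j_{a\mu}D_\nu\phi^a=M^j_{\mu\nu},\qquad \sum_jg_j^{\mu\nu}K^j_{a\nu}=J_a^\mu .
\end{equation}
\end{lem}

\begin{proof}
The map $\phi$ is an immersion of $\widehat\Sigma$, so the $(n+1)\times(N+1)$ matrix $P=(D_\nu\phi^a)$ is injective. Put $Q=(P^TP)^{-1}P^T$ and regard $J$ as a matrix of the same size as $P$. Define
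\[
K^j=Q^TM^j\quad(j\ge2),\qquad K^1=\Big(J-\sum_{j\ge2}K^jg_j\Big)g_1^{-1}.
\]
Condition \eqref{A1} says $J^TP=\sum_jg_jM^j$. Hence $(K^j)^TP=M^j$ for every $j$, and \eqref{KJ} holds. Now set
\[
H^j=K^j(M^j)^{-1}(K^j)^T+\tau^{-2\gamma}(I-PQ).
\]
Since $I-PQ$ is the orthogonal projection onto the complement of the range of $P$, we have $H^jP=K^j$ and $H^j\ge0$. A null vector of $H^j$ has the form $P\eta$ with $0=(K^j)^TP\eta=M^j\eta$, so it vanishes. The degree of $H^j$ follows from \eqref{rel}.
\end{proof}

Let $\cM=[0,\e_0]\times\Sigma\times\mathbb T^{n+1}$, with points $(\e,\sigma,\theta)$. Introduce the one-forms
\[
\omega_0=d\e+\e^2d\theta^0,\qquad \omega_a=d\Phi^a-\e\,(d\theta^a-\Phi^ad\theta^0)\quad(1\le a\le n)
\]
and the quadratic forms
\begin{equation}\label{G}
G^j=\sum_{a,b}\tau^{2\gamma}H^j_{ab}\,d\theta^ad\theta^b+\Lambda\omega_0^2+\sum_{a\ge1}\omega_a^2+e\,\frac{d\e^2-\omega_0^2}{\e^2}.
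\end{equation}
Here $\tau^{2\gamma}H^j$ depends only on $\sigma$, and the constant $e$ is fixed by
\begin{equation}\label{e}
\lambda^2e+\frac{\gamma^2}L=\frac{2\gamma(2\gamma+1)}{L(p+3)}.
\end{equation}
The last term of \eqref{G} equals $-e\,(2\,d\e\,d\theta^0+\e^2(d\theta^0)^2)$, so $G^j$ is smooth up to $\e=0$. There it is
\[
\sum_{a,b}\tau^{2\gamma}H^j_{ab}\,d\theta^ad\theta^b+\Lambda\,d\e^2+\sum_{a\ge1}(d\Phi^a)^2-2e\,d\e\,d\theta^0,
\]
which is positive definite for large $\Lambda$. We fix such a $\Lambda$, and then $\e_0>0$ so small that all the $G^j$ are positive definite on $\cM$.

Place $\cM$ inside a closed manifold $\cM'$ of the same dimension $k$, by putting the interval in a circle and, if $\Sigma$ is a ball, the ball in a torus. Extend each $G^j$ to a Riemannian metric on $\cM'$. We use Nash's theorem \cite[Theorem 2]{N}: \emph{a closed smooth Riemannian manifold of dimension $k$ has a smooth isometric embedding into an arbitrarily small ball of $\R^{k'}$, where $k'=k(3k+11)/2$.} Compose such an embedding with the local isometry
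\[
\R^{k'}\ni\zeta\mapsto(\varrho e^{i\zeta_l/\varrho})_{l\le k'}\in\R^{2k'},\qquad k'\varrho^2=1/L,
\]
which is injective on small balls. We obtain embeddings $\cU^j:\cM'\to\R^{2k'}$ with
\begin{equation}\label{nash}
|\cU^j|^2=1/L,\qquad d\cU^j\cdot d\cU^j=G^j .
\end{equation}
Thus $\cU=(\cU^1,\dots,\cU^L)$ embeds $\cM'$ in the unit sphere of $\R^m$.

\subsection{Two exact identities}

Let $\tau_0=\e_0^{1/\lambda}$. On $(0,\tau_0]\times\Sigma\times\mathbb T^{n+1}$ we put $\e=\tau^\lambda$ and define
\begin{gather*}
\widetilde U=\tau^{-\gamma}\cU(\e,\sigma,\theta),\qquad \widetilde D_\mu=D_\mu+\sum_a(D_\mu\phi^a)\,\partial_{\theta^a},\\
\widetilde N^j=-g_j^{\mu\nu}\widetilde D_\mu\widetilde D_\nu\widetilde U^j .
\end{gather*}
We also set
\[
h(\tau)=\frac{(\tau^{-2\gamma})''}{p+3},\qquad \bar g=\frac1L\sum_jg_j,\qquad \kappa_0=-\bar g^{\mu\nu}\ell_\mu\ell_\nu>0,
\]
and
\[
V=\frac{\tr M}{p+1}+\frac{\kappa_0}2h>0 .
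\]

\begin{lem}\label{ident}
We have $\widetilde U\cdot\widetilde N=(p+1)V$ and, as one-forms, $d\widetilde U\cdot\widetilde N=dV$.
\end{lem}

\begin{proof}
Since $\phi^0=1/\e$ and $\phi^a=\Phi^a/\e$, all the forms $\omega_a$, $a\ge0$, vanish on $\widetilde D_\nu$. By \eqref{nash},
\[
d\widetilde U^j\cdot d\widetilde U^j=\tau^{-2\gamma}\Big(G^j+\frac{\gamma^2}L\frac{d\tau^2}{\tau^2}\Big).
\]
Using \eqref{G}, \eqref{e} and $d\e/\e=\lambda\,d\tau/\tau$, we find
\begin{equation}\label{one}
d\widetilde U^j\cdot\widetilde D_\nu\widetilde U^j=\sum_aK^j_{a\nu}\,d\theta^a+\frac hL\,\ell_\nu\,d\tau .
\end{equation}
By \eqref{KJ}, it follows that
\begin{align}
\sum_jg_j^{\mu\nu}\,\widetilde D_\mu\widetilde U^j\cdot\widetilde D_\nu\widetilde U^j&=\tr M-\kappa_0h,\label{two}\\
\sum_jg_j^{\mu\nu}\,d\widetilde U^j\cdot\widetilde D_\nu\widetilde U^j&=\sum_aJ_a^\mu d\theta^a+h\,\bar g^{\mu\nu}\ell_\nu\,d\tau=:\Omega^\mu .\label{three}
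\end{align}
As $|\widetilde U^j|^2=\tau^{-2\gamma}/L$, the product rule and \eqref{two} give
\[
\widetilde U\cdot\widetilde N=\frac{\kappa_0}2(p+3)h+\tr M-\kappa_0h=(p+1)V .
\]
For the second identity, take the Lie derivative of \eqref{three} along $\widetilde D_\mu$ and sum over $\mu$. Lie derivatives commute with $d$, so the left-hand side becomes
\[
\tfrac12\,d(\tr M-\kappa_0h)-d\widetilde U\cdot\widetilde N .
\]
By \eqref{A2} and \eqref{A3}, the right-hand side becomes
\[
\mathcal L_{\widetilde D_\mu}\Omega^\mu=\sum_a(D_\mu J_a^\mu)\,d\theta^a+\sum_aJ_a^\mu\,d(D_\mu\phi^a)-\kappa_0\,dh=\frac1q\,d\tr M-\kappa_0\,dh .
\]
Hence $d\widetilde U\cdot\widetilde N=(\frac12-\frac1q)\,d\tr M+\frac{\kappa_0}2\,dh=dV$.
\end{proof}

\subsection{Construction of the potential}

If $f$ is smooth on $\cM$ and $b\in\R$, then $\widetilde D_\mu(\tau^{-b}f)=\tau^{-b-1-\lambda}f_\mu$, where
\[
f_\mu=\e\big(\ell_\mu(\lambda\e\partial_\e f-bf)+Y_\mu f\big)+\sum_a(\tau^{1+\lambda}D_\mu\phi^a)\,\partial_{\theta^a}f .
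\]
This function is again smooth on $\cM$, including at $\e=0$. Moreover, $h$ is a constant multiple of $\tau^{-(p+1)\gamma}\e^2$. By \eqref{rel} we therefore have
\[
\widetilde N=\tau^{-p\gamma}\cN,\qquad V=\tau^{-(p+1)\gamma}\cV,
\]
with $\cN$ and $\cV$ smooth on $\cM$. Since $\tr M>0$, we have $\cV>0$ on all of $\cM$. Lemma \ref{ident} now gives
\begin{equation}\label{leg}
\cU\cdot\cN=(p+1)\cV,\qquad d\cU\cdot\cN=d\cV .
\end{equation}
Indeed, in the second identity the terms in $d\tau/\tau$ cancel because of the first. This proves \eqref{leg} for $\e>0$, and continuity extends it to $\cM$.

If further blocks are to be appended, we add zero components to $\cU$ and $\cN$ at this point; \eqref{leg} is unchanged. Extend $\cN$ and $\cV$ smoothly to $\cM'$. On a tubular neighbourhood of $\cU(\cM')$ in the unit sphere, with projection $\pi$ to $\cM'$, set
\[
f(v)=\cV(\pi v)+\cN(\pi v)\cdot\big(v-\cU(\pi v)\big).
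\]
At points of $\cU(\cM)$, \eqref{leg} gives $f=\cV>0$ and $df=\cN\cdot dv$. Choose a smooth cutoff $0\le\chi\le1$, equal to $1$ near $\cU(\cM)$ and supported where $f$ is defined and positive. Define
\[
F(v)=|v|^{p+1}\,(\chi f+1-\chi)(v/|v|).
\]
This potential satisfies $(H_F)$. On $\cU(\cM)$, its tangential gradient is the tangential part of $\cN$, and its radial derivative is $(p+1)\cV=\cU\cdot\cN$. Thus $\nabla F(\cU)=\cN$, and by homogeneity $\nabla F(\widetilde U)=\widetilde N$.

Finally, let $U(\tau,\sigma)=\widetilde U(\tau,\sigma,\phi(\tau,\sigma))$. Restriction to the graph $\theta=\phi$ turns $\widetilde D_\mu$ into $D_\mu$. This proves Proposition \ref{real}.\qed

\section{Proof of Theorem \ref{t1}}

It suffices to treat $N=1$, since the solution may be taken independent of $x_2,\dots,x_N$. By the last statement of Proposition \ref{real}, we may also assume $L=2$. We write $c_2=c<1$ and proceed in two steps.
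\begin{itemize}
\item We find solutions of \eqref{stress} that travel faster than both speeds.
\item We construct the phases and the currents.
\end{itemize}

\subsection{Superluminal solutions of the averaged equations}

\begin{lem}\label{trav}
There are $\delta\in(0,1)$ and constant positive definite symmetric matrices $\bar M^1,\bar M^2$ such that, with $\ell=(1,\delta)$,
\begin{equation}\label{eig}
\tr\bar M>0,\qquad \ell_\mu\bar M^\mu_\nu=\frac1q(\tr\bar M)\,\ell_\nu .
\end{equation}
\end{lem}

\begin{proof}
For small $d>0$, put $s_2=d^{3/2}$, $s_1=1-s_2$, $d'=2d/(p+1)$ and $a_\pm=s_1+c^{\pm1}s_2$. We take
\[
\bar M^j=s_j\begin{pmatrix}1-d&b/c_j\\ b/c_j&(1+d)/c_j^2\end{pmatrix}.
\]
Then $\bar M^0_0=-(1-d)$, $\bar M^0_1=-ba_-$, $\bar M^1_0=ba_+$ and $\bar M^1_1=1+d$. So $\tr\bar M=2d$ and $\tr\bar M/q=d-d'$. The two equations in \eqref{eig} become
\[
\delta\,b\,a_+=1-d',\qquad b\,a_-=\delta\,(1+d').
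\]
They are solved by the positive numbers $b,\delta$ with
\[
b^2=\frac{1-d'^2}{a_+a_-},\qquad \delta^2=\frac{(1-d')\,a_-}{(1+d')\,a_+}.
\]
Now $a_+a_-=1+s_1s_2(1-c)^2/c$. As $d\to0$ we obtain
\[
b^2=1-\frac{(1-c)^2}c\,d^{3/2}+O(d^2),\qquad \delta=1-\frac{2d}{p+1}+O(d^{3/2}).
\]
Since $c\ne1$, for small $d$ we have $b^2<1-d^2$, so both matrices are positive definite. Also $0<\delta<1$.
\end{proof}

\subsection{Phases and currents}

Let $\varrho^{\pm1}$ be the eigenvalues of $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. In a basis of eigenvectors, $\mathbb Z^2$ becomes a lattice $\Gamma\subset\R^2$ that is invariant under $(x,x')\mapsto(\varrho x,x'/\varrho)$. Let $\Sigma$ be the quotient of $\{(\xi,x,x'):\xi>0\}$ by the group generated by the translations of $(x,x')$ in $\Gamma$ and by
\[
(\xi,x,x')\mapsto(\varrho\xi,\varrho x,x'/\varrho).
\]
It is a torus bundle over the circle, hence a closed manifold. The vector fields
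\[
A=\xi\partial_\xi,\qquad X=\xi\partial_x,\qquad X'=\xi^{-1}\partial_{x'}
\]
descend to a frame on $\Sigma$, with $[A,X]=X$, $[A,X']=-X'$ and $[X,X']=0$. Consequently the fields
\[
E_0=\partial_\tau+\tau^{-1}A,\qquad E_1=\tau^{-1}X,\qquad E'=\tau X'
\]
on $\widehat\Sigma$ commute. We take
\[
D_0=E_0,\qquad D_1=\delta E_0+E_1,\qquad M^j=\tau^{-(p+1)\gamma}\bar M^j .
\]
Thus $\ell=(1,\delta)$, and $g_j^{\mu\nu}\ell_\mu\ell_\nu=c_j^2\delta^2-1<0$.

View $(\bar M^\mu_\nu)$ as an endomorphism of the plane spanned by $D_0$ and $D_1$. We have $\ell(E_0)=1$ and $\ell(E_1)=0$. By \eqref{eig}, the matrix of this endomorphism in the basis $(E_0,E_1)$ is therefore
\begin{equation}\label{tri}
\begin{pmatrix}\alpha_0&0\\ \alpha_1&(q-1)\alpha_0\end{pmatrix},\qquad \alpha_0=\frac1q\tr\bar M,
\end{equation}
for some constant $\alpha_1$.

Embed $\Sigma$ in a Euclidean space. Let $\Phi=(\Phi^0,\dots,\Phi^n)$ list all monomials of degree at most two in the coordinates, with $\Phi^0=1$. At each point of $\Sigma$, these functions span all $2$-jets. The nine operators
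\[
1,\ A,\ X,\ X',\ AA,\ XA,\ XX,\ AX',\ XX'
\]
are independent linear forms on $2$-jets. Applied to $\Phi$, they therefore give nine pointwise independent vectors of $\R^{n+1}$. Put $\alpha_2=\alpha_0/(q\lambda+q-1)$. We can choose a smooth map $\Psi:\Sigma\to\R^{n+1}$ such that
\begin{gather*}
\Psi\cdot P\Phi=0\qquad\text{for }P\in\{1,A,X',XX,AX',XX'\},\\
\Psi\cdot X\Phi=q\alpha_2,\qquad \Psi\cdot XA\Phi=-(q-1)\alpha_2,\qquad \Psi\cdot AA\Phi=\alpha_1 .
\end{gather*}
Set $\phi=\tau^{-\lambda}\Phi$ and $\psi=\tau^{-\lambda'}\Psi$, and define the currents by
\[
J_a^\mu D_\mu=(E_1\psi_a)E_0-(E_0\psi_a)E_1 .
\]
They have degree $-\lambda'-1$. Condition \eqref{A2} holds because $E_0$ and $E_1$ commute.

To check \eqref{A1}, we compute the matrix of $\sum_aJ_a\otimes d\phi^a$ in the basis $(E_0,E_1)$. All the prescribed scalar products are constant, so derivatives can be moved from $\Psi$ to $\Phi$. We also use $AX=XA+X$ and $\lambda'+1=(q-1)(1+\lambda)$. Up to the common factor $\tau^{-(p+1)\gamma}$, the four entries are
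\begin{align*}
X\Psi\cdot(A-\lambda)\Phi&=(q-1)\alpha_2+\lambda q\alpha_2=\alpha_0,\\
X\Psi\cdot X\Phi&=0,\\
-(A-\lambda')\Psi\cdot(A-\lambda)\Phi&=\alpha_1,\\
-(A-\lambda')\Psi\cdot X\Phi&=-(q-1)\alpha_2+(1+\lambda')q\alpha_2=(q-1)\alpha_0 .
\end{align*}
This is \eqref{tri}, so \eqref{A1} holds. In the same way, $X\Psi\cdot X'\Phi=0$ and $(A-\lambda')\Psi\cdot X'\Phi=0$, that is,
\begin{equation}\label{transv}
\sum_aJ_a^\mu E'\phi^a=0 .
\end{equation}

We test \eqref{A3} on the frame $D_0,D_1,E',\tau\partial_\tau$ of $\widehat\Sigma$. If $Z$ commutes with the $D_\mu$, then by \eqref{A2}
\[
\sum_aJ_a^\mu ZD_\mu\phi^a=D_\mu\Big(\sum_aJ_a^\mu Z\phi^a\Big).
\]
For $Z=D_\nu$, this is $D_\mu M^\mu_\nu$, which equals $\frac1qD_\nu\tr M$ by \eqref{eig}. For $Z=E'$, it vanishes by \eqref{transv}, as does $E'\tr M$. For $Z=\tau\partial_\tau$, both sides of \eqref{A3} equal $-(1+\lambda)\tr M$, by homogeneity, \eqref{A1} and \eqref{rel}.

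Proposition \ref{real} now provides $F$ and $U$. With $\xi=z^0+\delta x=\delta x-t$, define
\[
u=U\big(\xi,[\xi,x,0]\big),\qquad 0<\xi\le\tau_0,
\]
where the brackets denote the class in $\Sigma$. The map $z\mapsto(\xi,[\xi,x,0])$ sends $\partial_\mu$ to $D_\mu$. Hence $u$ solves \eqref{gen}, and $|u|=\xi^{-\gamma}$.

Let $(x_0,T)$ lie on $\{\xi=0\}$. A short cone \eqref{cone} with this vertex and slope in $(\delta,1)$ is contained in the strip, so the point is non-characteristic. In its backward light cone we have $\xi\le2(T-t)$. Thus $|w|\ge2^{-\gamma}e^{(\gamma-\beta)s}$, and \eqref{ode} fails.\qed

\section{Proof of Theorem \ref{t2}}

Here $L=1$ and $\tau=z^0=-t$. We write $\cK_R=\{\tau>0,\ |x|\le R\tau\}$ and $k=(p+1)\gamma-N$. By \eqref{range}, $0<k<1$.

\subsection{A positive solution of the averaged equations}

\begin{lem}\label{prof}
For some $R>1$ there is a smooth positive definite solution $M$ of \eqref{stress} on $\cK_R$, homogeneous of degree $-N-k$, with $\tr M>0$.
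\end{lem}

\begin{proof}
Lemma \ref{rad} in the appendix gives $R_0>1$ and a distributional solution $M_0$ on the interior of $\cK_{R_0}$, with the required homogeneity. It is smooth for $x\ne0$ and is $O(|x|^{1-N})$ near the axis. Away from the axis it is positive semidefinite, its trace is positive, and $M_0(\zeta,\zeta)>0$ whenever $\zeta^0\ne0$.

We remove the singularity and the degeneracy by averaging over the connected Lorentz group. Fix $R\in(1,R_0)$. Let $\chi\ge0$ be a non-zero smooth function on the group, supported close to the identity, and set
\[
M(z)=\int\chi(\Theta)\,\Theta^TM_0(\Theta z)\,\Theta\,d\Theta,\qquad z\in\cK_R,
\]
where $d\Theta$ is a Haar measure. Equation \eqref{stress} is linear and Lorentz covariant, so $M$ is a homogeneous distributional solution.

If $|x|>\tau/2$, then $\Theta z$ stays away from the axis, so $M$ is smooth there. If $|x|<\tau$, write $z=\rho\,\Theta_ze_0$, where $e_0=(1,0)$ and the number $\rho>0$ and the boost $\Theta_z$ depend smoothly on $z$. Invariance of the measure gives
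\[
\Theta_z^TM(z)\,\Theta_z=\rho^{-N-k}\int\chi(\Theta\Theta_z^{-1})\,\Theta^TM_0(\Theta e_0)\,\Theta\,d\Theta .
\]
The function $\Theta\mapsto M_0(\Theta e_0)$ is locally integrable, because $|x|^{1-N}$ is locally integrable on the unit hyperboloid. So $M$ is smooth in this region as well.

Finally, fix $z$ and $\zeta\ne0$. For almost every $\Theta$, the point $\Theta z$ is off the axis and $(\Theta\zeta)^0\ne0$. Hence $M(z)(\zeta,\zeta)>0$ and $\tr M(z)>0$.
\end{proof}

\subsection{Phases and currents}

We take $\Sigma=\{|y|\le R\}$ and identify $\widehat\Sigma$ with $\cK_R$ through $y=x/\tau$. We take $D_\mu=\partial/\partial z^\mu$, so that $\ell=(1,0,\dots,0)$, and
\[
\Phi(y)=(1,y_1,\dots,y_N,|y|^2).
\]
Below, $\dv$ is the space-time divergence and $S=z^\mu\partial_\mu$.

The forms $d\phi^0$ and $\phi^0dy_i$ are a coframe. So there are vector fields $X$ and $X_i$, with components of degree $-\lambda'-1$, such that
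\begin{equation}\label{dec}
M^\mu_\nu=X^\mu\partial_\nu\phi^0+\phi^0\sum_iX_i^\mu\partial_\nu y_i .
\end{equation}
Contracting with $z^\nu$ gives $M^\mu_\nu z^\nu=-\lambda\phi^0X^\mu$. By \eqref{stress} and \eqref{rel},
\[
\partial_\mu(M^\mu_\nu z^\nu)=\frac1qS\tr M+\tr M=-\lambda\tr M .
\]
Hence $\dv(\phi^0X)=\tr M$. Comparing this with the trace of \eqref{dec}, we get
\begin{equation}\label{comp}
\dv X=\sum_iX_i(y_i).
\end{equation}

Since $p>p_c$, we have $\gamma<\frac{N+1}{p+1}<\frac{2N}{p+3}$. Therefore $\lambda'+1=(p+3)\gamma/2<N$, and we may define
\[
Z_0=\frac\tau2\sum_i(\dv X_i)\,\partial_{x_i},\qquad Z=Z_0-\frac{\dv Z_0}{N-\lambda'-1}\,S .
\]
The components of $Z$ have degree $-\lambda'-1$. Euler's identity and $S(y_i)=0$ give
\begin{equation}\label{Z}
\dv Z=0,\qquad 2Z(y_i)=\dv X_i .
\end{equation}
For a constant vector $Y\in\R^N$, consider the vector field
\[
\mathbf J(Y)=X+\sum_i(Y_i-y_i)X_i+|Y-y|^2Z .
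\]
By \eqref{comp} and \eqref{Z},
\[
\dv\mathbf J(Y)=\dv X-\sum_iX_i(y_i)+\sum_i(Y_i-y_i)\big(\dv X_i-2Z(y_i)\big)=0 .
\]
Expanding in $Y$, write $\mathbf J(Y)=\sum_aJ_a\Phi^a(Y)$. Each coefficient $J_a$ is divergence free, which is \eqref{A2}. Moreover,
\[
\sum_aJ_a\otimes d\phi^a=\mathbf J(y)\otimes d\phi^0+\phi^0\sum_i(\partial_{Y_i}\mathbf J)(y)\otimes dy_i .
\]
Since $\mathbf J(y)=X$ and $(\partial_{Y_i}\mathbf J)(y)=X_i$, this is \eqref{dec}, and \eqref{A1} holds. Lastly,
\[
\sum_aJ_a^\mu\partial_\nu\partial_\mu\phi^a=\partial_\mu M^\mu_\nu=\frac1q\partial_\nu\tr M,
\]
which is \eqref{A3}.

Proposition \ref{real} gives a solution on $\cK_R\cap\{\tau\le\tau_0\}$ with $|u|=\tau^{-\gamma}$. Taking $\delta=1/R$ and $t_0=-\tau_0$ proves Theorem \ref{t2}.\qed

\section{Proof of Theorem \ref{t3}}

Theorems \ref{t1} and \ref{t2} show that i) implies ii). The converse is part i) of the next proposition. For equation \eqref{model}, that part is due to Merle and Zaag \cite{MZ1,MZ2,MZ3}, and part ii) goes back to \cite{KSV,HZ2}. We include a short proof for general $F$, based on the same Lyapunov functionals.

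\begin{pro}\label{pos}
Let $L=1$, let $F$ satisfy $(H_F)$, and let $(x_0,T)$ be a non-characteristic point of a solution $u$.

i) If $p\le p_c$, then \eqref{ode} holds.

ii) If $p>p_c$, then $|u|^{p+1}$ is integrable near the vertex of the backward light cone. In particular, $|u|\ge c\,(T-t)^{-\gamma}$ in that cone, with $c>0$, forces $\gamma<\frac{N+1}{p+1}$.
\end{pro}

\begin{proof}
After a translation, $u$ is $C^2$ on $\cK=\cK_R\cap\{\tau\le\tau_0\}$ for some $R>1$. Put
\[
b=\max\Big(\beta,\frac{N-1}2\Big),\quad \alpha=b-\frac{N-1}2,\quad \omega=(p-1)b-2,\quad \rho=(1-|y|^2)^\alpha .
\]
Let $d\mathfrak m=2\alpha(1-|y|^2)^{\alpha-1}dy$ on $B$ if $\alpha>0$, and let $\mathfrak m$ be the surface measure on $\partial B$ if $\alpha=0$.

For $z_*=(\tau_*,x_*)\in\cK$ with $\tau_*\le\tau_0/2$, define
\[
W(y,s)=r^b\,u\big(z_*+r(1,y)\big),\qquad r=e^{-s}\le\tau_0-\tau_*,\quad |y|\le1 .
\]
Then
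\begin{align*}
\partial_s^2W={}&\rho^{-1}\dv_y\big(\rho\nabla W-\rho\,(y\cdot\nabla W)y\big)-b(b+1)W+e^{\omega s}\nabla F(W)\\
&-(2b+1)\partial_sW-2y\cdot\nabla\partial_sW .
\end{align*}
Consider the functional
\[
E(s)=\int_B\Big(\frac{|\partial_sW|^2+|\nabla W|^2-|y\cdot\nabla W|^2+b(b+1)|W|^2}2-e^{\omega s}F(W)\Big)\rho\,dy .
\]
Multiplying the equation by $\rho\,\partial_sW$ and using $2b+1=N+2\alpha$, we get
\begin{equation}\label{lyap}
E'(s)=-\int|\partial_sW|^2\,d\mathfrak m-\omega e^{\omega s}\int_BF(W)\rho\,dy .
\end{equation}
We have $e^{\omega s}F(W)=r^{2b+2}F(u)$, and $u$ is $C^2$ up to $z_*$. Hence $E(s)\to0$ as $s\to\infty$. At $r=\tau_0-\tau_*$, the value of $E$ involves only the data on $\{\tau=\tau_0\}$ and is bounded uniformly in $z_*$. So the integral of $-E'$ is bounded uniformly in $z_*$.

If $p>p_c$, then $\alpha=0$ and $\omega>0$. The integral in $s$ of the last term of \eqref{lyap} is $-\omega$ times the space-time integral of $F(u)$ over the light cone with vertex $z_*$. Letting $z_*=(\tau_*,0)\to0$ proves ii), since $F(u)\ge c|u|^{p+1}$.

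If $p\le p_c$, then $b=\beta$ and $\omega=0$, and we obtain
\begin{equation}\label{diss}
\int_0^{\tau_0/2}\!\!\int\big|\beta u+r(\partial_\tau u+y\cdot\nabla u)\big|^2\,d\mathfrak m(y)\,r^{2\beta-1}dr\le C,
\end{equation}
where $u$ and its derivatives are evaluated at $z_*+r(1,y)$.

Fix $R'\in(1,R)$ and let $Q_l=\{l/8\le\tau\le4l,\ |x|\le R'\tau\}$ for small $l>0$. There is $\eta>0$, independent of $l$, such that $z-r(1,y)\in\cK\cap\{\tau\le4l\}$ whenever $z\in Q_l$, $r\le\eta l$ and $|y|\le1$. Integrate \eqref{diss} over $z_*\in\cK\cap\{\tau\le4l\}$ and substitute $z=z_*+r(1,y)$. For the rescaled solution $u_l(z)=l^\beta u(lz)$, this gives
\[
\int_{Q_1}\int_0^\eta\!\!\int\big|\beta u_l(z)+r\,\partial_\tau u_l(z)+r\,y\cdot\nabla u_l(z)\big|^2\,d\mathfrak m(y)\,r^{2\beta-1}dr\,dz\le C .
\]
The functions $1,r,ry_1,\dots,ry_N$ are linearly independent on the support of the inner measure. Therefore $u_l$ is bounded in $H^1(Q_1)$.

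Now let $\chi\ge0$ be a smooth cutoff supported inside $Q_1$ and equal to $1$ on $\{1/e\le\tau\le1,\ |x|\le\tau\}$. Multiplying the equation by $\chi u_l$ yields
\[
(p+1)\int\chi F(u_l)=\int\chi\big(|\nabla u_l|^2-|\partial_\tau u_l|^2\big)+\frac12\int|u_l|^2(\partial_\tau^2-\Delta)\chi\le C .
\]
With $l=e^{-s}$, these two bounds give \eqref{ode}.
\end{proof}

\appendix
\section{A radial tensor in the superconformal range}

\begin{lem}\label{rad}
Let $N\ge2$, $L=1$ and $0<k<1$. For some $R_0>1$, equation \eqref{stress} has a distributional solution $M_0$ in the interior of $\cK_{R_0}$, homogeneous of degree $-N-k$, with the following properties. It is smooth for $r=|x|>0$, and it is $O(r^{1-N})$ locally near the axis. For $r>0$, it is a positive definite quadratic form in $(d\tau,dr)$, and $\tr M_0>0$.
\end{lem}

\begin{proof}
Let $\zeta=\tau+r$ and $\eta=\tau-r$. We look for $M_0$ in the form
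\[
M_0=r^{1-N}\big(\mathcal O\,d\zeta^2+\mathcal I\,d\eta^2\big)-2f\,d\zeta\,d\eta ,
\]
with $\mathcal O,\mathcal I,f$ functions of $(\zeta,\eta)$. Then $\tr M_0=4f$. For $r>0$, equation \eqref{stress} is equivalent to
\begin{align}
\partial_\zeta\mathcal I&=\frac2{p+1}r^{N-1}\partial_\eta f-\frac{N-1}2r^{N-2}f,\label{eI}\\
\partial_\eta\mathcal O&=\frac2{p+1}r^{N-1}\partial_\zeta f+\frac{N-1}2r^{N-2}f.\label{eO}
\end{align}
For small $\e>0$, on the region $-\e\zeta<\eta\le\zeta$, we take
\[
f=\zeta^{2-N-k}(\eta+\e\zeta)^{-2}.
\]
Both $\partial_\zeta f$ and $\partial_\eta f$ are negative. We solve \eqref{eI} by
\[
\mathcal I(\zeta,\eta)=\int_\zeta^\infty\Big(-\frac2{p+1}r^{N-1}\partial_\eta f+\frac{N-1}2r^{N-2}f\Big)(\zeta',\eta)\,d\zeta' .
\]
The integrand is non-negative and $O(\zeta'^{-2-k})$. We then solve \eqref{eO} with $\mathcal O(\zeta,\zeta)=\mathcal I(\zeta,\zeta)$. Both functions are smooth up to the axis $\eta=\zeta$ and across the light cone $\eta=0$, and they are homogeneous of degree $-1-k$.

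\emph{The equation across the axis.} Let $\mathcal T=M_0-\frac1q(\tr M_0)(-d\tau^2+|dx|^2)$, and let $\varphi$ be a test vector field. Integrating by parts on $\{r>r_0\}$ leaves, up to sign, the boundary term
\[
\int\!\!\int_{\mathbb S^{N-1}}r_0^{N-1}\big(\mathcal T_{r\tau}\varphi^\tau+\mathcal T_{rr}\varphi^r\big).
\]
As $r_0\to0$, we have $r_0^{N-1}\mathcal T_{r\tau}=\mathcal O-\mathcal I\to0$. The quantity $r_0^{N-1}\mathcal T_{rr}$ is bounded and independent of the angle, while the spherical mean of $\varphi^r$ is $O(r_0)$. So the boundary term tends to zero, and \eqref{stress} holds in distributions.

\emph{Positivity.} By homogeneity we may take $\zeta=1$. Let $0\le\eta\le1$, and let $c$ denote positive constants independent of $\e$ and $\eta$. In the integral defining $\mathcal I$, keep only the first term and the interval $2A\le\zeta'\le4A$, where $A=(\eta+\e)/\e\ge1$. On this interval $r\ge\zeta'/4$ and $\eta+\e\zeta'\le5(\eta+\e)$. Hence
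\[
\mathcal I(1,\eta)\ge cA^{2-k}(\eta+\e)^{-3}=c\,\e^{k-2}(\eta+\e)^{-1-k}.
\]
Since $\partial_\zeta f<0$ and $r\le1$, equation \eqref{eO} gives
\[
\mathcal O(1,\eta)\ge\mathcal I(1,1)-\frac{N-1}2\int_0^1\frac{d\eta'}{(\eta'+\e)^2}\ge c\,\e^{k-2}-\frac{N-1}{2\e}.
\]
As $k<1$, this is at least $c\,\e^{k-2}$ for small $\e$. Consequently
\[
\frac{\mathcal I\,\mathcal O}{f^2}\ge c\,\e^{2k-4}(\eta+\e)^{3-k}\ge c\,\e^{k-1}>1
\]
for small $\e$. Thus $\mathcal I>0$, $\mathcal O>0$ and $\mathcal I\mathcal O>r^{2(N-1)}f^2$ on $0\le\eta\le1$. By continuity, these inequalities persist for slightly negative $\eta$. This gives the required positivity in a cone $\cK_{R_0}$ with $R_0>1$.
\end{proof}

\end{document}
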